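\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,enumitem}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lettertheorem}{Theorem}
\renewcommand{\thelettertheorem}{\Alph{lettertheorem}}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\D}{\mathrm D}
\newcommand{\E}{\mathcal E}
\newcommand{\Z}{\mathbb Z}

\title[A short proof of the ENO--TV parity dichotomy]{A Short Proof of the Parity Dichotomy\\ for the ENO--TV Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 65M12, 35L65; Secondary 26D10, 65D05}

\begin{document}

\begin{abstract}
The ENO--TV conjecture asks whether the entropy dissipation of order-$k$ essentially non-oscillatory (ENO) reconstruction controls the $(k+1)$st moment of the jumps of bounded data. Li and Wu showed that it does exactly when $k=2$ or $k$ is odd.

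We give a short, self-contained proof of their theorem. Reading the ENO rule backwards gives a single path through the difference table, and this path determines the sign and size of each term of the dissipation. The positive cases then follow from summation by parts and H\"older's inequality. At even orders $k\ge4$, the counterexample is a truncated antiperiodic Green function of the $k$th difference, which is nearly flat at its pole by symmetry. The same arguments show that the optimal exponent at these orders is $k+2$, and recover the results of Li and Wu on nonuniform meshes.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

A convergence proof for a numerical approximation of the conservation law $u_t+f(u)_x=0$ needs a bound on the oscillations of the discrete solution. For high-order schemes one hopes to obtain it from entropy dissipation. In the TeCNO schemes of Fjordholm, Mishra, and Tadmor \cite{FMTtecno}, the dissipation comes from the essentially non-oscillatory (ENO) reconstruction of Harten, Engquist, Osher, and Chakravarthy \cite{Harten}.

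Let $u=(u_i)_{i\in\Z}$ be a finitely supported sequence of cell averages on the unit grid. Write $\D u_i:=u_{i+1}-u_i$ and $a:=\D u$, and let $\|\cdot\|_p$ be the norm of $\ell^p(\Z)$. If $p_i$ is the ENO polynomial of order $k\ge2$ in cell $i$, the dissipation is
\[
Q_k(u):=\sum_i a_i\,\Delta p_{i+1/2},
\qquad
\Delta p_{i+1/2}:=(p_{i+1}-p_i)(i+\tfrac12).
\]
Each term is nonnegative by the sign property \cite{FMT}. Fjordholm's \emph{ENO--TV conjecture} \cite{FjordholmThesis,FjordholmHandbook} is the estimate
\begin{equation}\label{eq:conj}
\sum_i|a_i|^{k+1}\le C_k\|u\|_\infty^{k-1}Q_k(u),
\end{equation}
with $C_k$ independent of $u$. The case $k=2$ is proved in \cite[Section~4.4]{FjordholmHandbook}. Li and Wu \cite{LiWu} decided all other orders, and theirs is the only earlier proof known to us. This paper gives a simpler one.

\subsection{The dichotomy on uniform grids}

Our main goal is \cite[Theorem~A]{LiWu}, which we state with explicit bounds for the counterexamples.

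\begin{lettertheorem}[Parity dichotomy; Li and Wu]\label{thm:A}
Let $k\ge2$.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=2.2em]
\item If $k=2$ or $k$ is odd, then \eqref{eq:conj} holds for all finitely supported $u$.
\item If $k\ge4$ is even, then \eqref{eq:conj} fails. For every integer $L\ge2$ there is a finitely supported $u$ with
\[
\|u\|_\infty=1,\qquad 0<Q_k(u)\le\pi^{2k}+2^{k+2},\qquad \sum_i|a_i|^{k+1}\ge L.
\]
\end{enumerate}
\end{lettertheorem}

We keep three ideas of Li and Wu. The first is to compare $Q_k$ with
\begin{equation}\label{eq:E}
\E_k(u):=\sum_jA_j|\D^ku_j|,\qquad A_j:=\max_{j\le t<j+k}|a_t|.
\end{equation}
The others are the energy identity \eqref{eq:energy} at odd orders, and the use of many polynomial pieces of alternating sign at even orders. We replace the argument at each of the three main steps.

\emph{Comparison of $Q_k$ with $\E_k$.} In \cite{LiWu} this takes three inductions on the index intervals between neighboring stencils. One shows that the intervals partition $\Z$, one controls signs and is quoted from \cite[Lemma~2.2]{FMT}, and one controls amplitudes. We start instead from an entry $\D^ku_j$ of the difference table and repeatedly pass to the larger of the two entries from which it was formed. All three facts can be read off this path, with no boundary cases. The underlying observation, that $x-y$ lies between $0$ and $2x$ when $|y|\le|x|$, also drives \cite[Lemmas~2.2 and~3.1]{FMT}.

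\emph{Odd orders.} Li and Wu deduce a discrete Gagliardo--Nirenberg inequality from the continuous one \cite{Nirenberg}, using a spline lift and the $\ell^p$-stability of B-splines. We obtain it by iterating the inequality that already settles $k=2$. This is the lattice version of a classical integration by parts; see \cite[Section~2.1]{Castro} for a recent account.

\emph{Even orders.} Li and Wu glue together Euler polynomials and use their identities to estimate the junctions and the endpoints. We solve $\D^kg=\delta$ among antiperiodic sequences. All dissipation then sits at the poles of $g$, where a reflection symmetry makes $\D g$ small. The sequence $g$ is a discrete analogue of the Euler splines, the repeated primitives of a square wave familiar from the Landau--Kolmogorov problem \cite{Schoenberg}. It thus has essentially the shape found in \cite{LiWu}, but its polynomial pieces are never computed.

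No result from these papers is assumed below. As a by-product, we find that at even orders $k\ge4$ the smallest admissible exponent is $k+2$ (Corollary~\ref{cor:sharp}).

\subsection{Nonuniform meshes}

The method also gives \cite[Theorem~B]{LiWu}. Let $Q_{k,h}$ denote the dissipation on a mesh with cell widths $h_i$. The mesh is \emph{$\Lambda$-quasi-uniform} if $\sup_i h_i\le\Lambda\inf_i h_i$.

\begin{lettertheorem}[Mesh dependence; Li and Wu]\label{thm:B}
Let $k\ge2$.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=2.2em]
\item Let $\Lambda\ge1$. Estimate \eqref{eq:conj} holds for $Q_{k,h}$ on all $\Lambda$-quasi-uniform meshes, with a constant $C_{k,\Lambda}$, if and only if $k=2$ or $k$ is odd.
\item Let $R\ge1$ be an integer and let $\Lambda>1$. There is a mesh on which any $2R+1$ consecutive widths differ by a factor of at most $\Lambda$, and there are finitely supported data $u^{(n)}$ on it, such that
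\[
\|u^{(n)}\|_\infty\le1,\qquad Q_{k,h}(u^{(n)})\to0,\qquad \inf_n\|\D u^{(n)}\|_\infty>0.
\]
\end{enumerate}
\end{lettertheorem}

We do not treat the separate question of entropy transfer \cite[Theorem~C]{LiWu}.

\subsection{Organization of the paper}

Section~\ref{sec:path} compares $Q_k$ with $\E_k$. Sections~\ref{sec:odd} and~\ref{sec:even} prove the two parts of Theorem~\ref{thm:A}. Section~\ref{sec:mesh}, which is not needed for Theorem~\ref{thm:A}, proves Theorem~\ref{thm:B}.

\section{ENO dissipation and paths in the difference table}\label{sec:path}

\subsection{The reconstruction}

Let $q_j$ be the polynomial of degree at most $k-1$ whose average on $[t-\frac12,t+\frac12)$ is $u_t$ for $j\le t<j+k$. ENO sets $p_i:=q_{r_i^{(k)}}$, where $r_i^{(1)}=i$ and, writing $r=r_i^{(\ell)}$,
\begin{equation}\label{eq:eno}
r_i^{(\ell+1)}=
\begin{cases}
r-1,&|\D^\ell u_{r-1}|<|\D^\ell u_r|,\\
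r,&\text{otherwise}.
\end{cases}
\end{equation}
On the unit grid, the divided differences usually compared in this rule are these differences divided by $(\ell+1)!$.

We first record the effect of shifting a stencil by one cell, as in \cite[Lemma~2.1]{FMT}:
\begin{equation}\label{eq:shift}
q_{j+1}(x)-q_j(x)=\frac{\D^ku_j}{k!}\,\frac{d}{dx}\prod_{s=0}^{k-1}\bigl(x-j-s-\tfrac12\bigr).
\end{equation}
Indeed, the left side has zero average on the cells $j+1,\dots,j+k-1$, so one of its primitives is a constant multiple of the displayed product. Averaging over unit cells preserves leading coefficients, so the coefficient of $x^{k-1}$ in $q_j$ is $\D^{k-1}u_j/(k-1)!$. This determines the constant. In particular, for integers $0\le d<k$,
\begin{equation}\label{eq:gamma}
(q_{j+1}-q_j)(j+d+\tfrac12)=\gamma_d\,\D^ku_j,
\qquad
\gamma_d:=\frac{(-1)^{k-1-d}}{k\binom{k-1}{d}}.
\end{equation}

\subsection{The path of larger parents}

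The entry $\D^{\ell+1}u_j$ of the difference table has two \emph{parents}, $\D^\ell u_j$ and $\D^\ell u_{j+1}$. The one of larger modulus has index
\[
\sigma_\ell(j):=
\begin{cases}
j+1,&|\D^\ell u_j|<|\D^\ell u_{j+1}|,\\
j,&\text{otherwise}.
\end{cases}
\]
For $j\in\Z$, define a path and its endpoint by
\[
j_k:=j,\qquad j_\ell:=\sigma_\ell(j_{\ell+1})\quad(\ell=k-1,\dots,1),\qquad \iota(j):=j_1.
\]
Thus $j\le\iota(j)<j+k$.

\begin{lemma}[Path lemma]\label{lem:path}
For all $i,j\in\Z$:
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=2.2em]
\item $r_i^{(k)}\le j$ if and only if $i\le\iota(j)$;
\item $a_{\iota(j)}\,\gamma_{\iota(j)-j}\,\D^ku_j\ge0$;
\item $|a_{\iota(j)}|\le A_j\le3^{k-1}|a_{\iota(j)}|$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) For any integer $n$, the conditions $r_i^{(\ell+1)}\le n$ and $r_i^{(\ell)}\le\sigma_\ell(n)$ are equivalent. Both hold if $r_i^{(\ell)}\le n$, both fail if $r_i^{(\ell)}\ge n+2$, and both say $|\D^\ell u_n|<|\D^\ell u_{n+1}|$ if $r_i^{(\ell)}=n+1$. Apply this along the path and use $r_i^{(1)}=i$.

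(ii) Put $c_\ell:=\D^\ell u_{j_\ell}$, so that $c_1=a_{\iota(j)}$ and $c_k=\D^ku_j$. Since $c_\ell$ is the larger parent of $c_{\ell+1}$,
\begin{equation}\label{eq:step}
c_{\ell+1}=\pm\theta_\ell c_\ell\qquad\text{for some }\theta_\ell\in[0,2],
\end{equation}
with the plus sign if $j_\ell=j_{\ell+1}+1$ and the minus sign if $j_\ell=j_{\ell+1}$. The minus sign occurs $k-1-(\iota(j)-j)$ times, which matches the sign of $\gamma_{\iota(j)-j}$.

(iii) The first inequality is clear. The sets $W_0:=\varnothing$ and $W_\ell:=\{j_\ell,\dots,j_\ell+\ell-1\}$ are nested, and the divided difference of $t\mapsto a_t$ on $W_{\ell+1}$ is $c_{\ell+1}/\ell!$. Newton's interpolation formula gives
\[
a_t=\sum_{\ell=0}^{k-1}\frac{c_{\ell+1}}{\ell!}\prod_{s\in W_\ell}(t-s)\qquad(j\le t<j+k).
\]
If the product is nonzero, then $t$ lies on one side of $W_\ell$, so the numbers $|t-s|$ are $\ell$ distinct elements of $\{1,\dots,k-1\}$. The product therefore has modulus at most $\ell!\binom{k-1}{\ell}$. By \eqref{eq:step},
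\[
|a_t|\le\sum_{\ell=0}^{k-1}\binom{k-1}{\ell}2^\ell|c_1|=3^{k-1}|c_1|.\qedhere
\]
\end{proof}

\subsection{The two-sided comparison}

\begin{proposition}[Comparison of $Q_k$ and $\E_k$]\label{prop:compare}
For $k\ge2$ and finitely supported $u$,
\[
\frac{\E_k(u)}{k\,6^{k-1}}\le Q_k(u)\le\frac{\E_k(u)}{k}.
\]
In particular, $Q_k(u)>0$ if $u\ne0$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:path}(i), $r_i^{(k)}$ is nondecreasing in $i$, and $r_i^{(k)}\le j<r_{i+1}^{(k)}$ holds exactly when $\iota(j)=i$. Telescoping \eqref{eq:gamma} gives
$\Delta p_{i+1/2}=\sum_{j:\,\iota(j)=i}\gamma_{i-j}\D^ku_j$. By Lemma~\ref{lem:path}(ii),
\begin{equation}\label{eq:Q}
Q_k(u)=\sum_j|\gamma_{\iota(j)-j}|\,|a_{\iota(j)}|\,|\D^ku_j|.
\end{equation}
Now use Lemma~\ref{lem:path}(iii) and $2^{1-k}\le k|\gamma_d|\le1$. If $u\ne0$, then finite support forces $\D^ku_j\ne0$ for some $j$, and $A_j>0$ for this $j$.
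\end{proof}

\begin{remark}[Point values]\label{rem:point}
As observed in \cite[Section~6]{LiWu}, ENO interpolation of point values uses the same rule \eqref{eq:eno}, and \eqref{eq:gamma} holds for it with $\gamma_d$ replaced by $\frac1{(k-1)!}\prod_{s=1}^{k-1}(d+\frac12-s)$. This number is nonzero and has the sign of $\gamma_d$. Hence Proposition~\ref{prop:compare}, and with it Theorem~\ref{thm:A}, holds for ENO interpolation with different constants.
\end{remark}

\section{Second and odd orders: summation by parts}\label{sec:odd}

All sequences in this section are finitely supported, so that
\begin{equation}\label{eq:sbp}
\sum_j(\D v_j)\,w_j=-\sum_jv_{j+1}\,\D w_j.
\end{equation}

\subsection{The interpolation inequality}

Let $p>2$ and take $w=|\D v|^{p-2}\D v$ in \eqref{eq:sbp}. With $M_j:=\max(|\D v_j|,|\D v_{j+1}|)$, the mean value theorem gives
\begin{equation}\label{eq:basic}
\sum_j|\D v_j|^p\le(p-1)\sum_j|v_{j+1}|\,M_j^{p-2}\,|\D^2v_j|.
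\end{equation}

\begin{lemma}[Discrete Gagliardo--Nirenberg inequality]\label{lem:GN}
For every integer $m\ge2$,
\[
\|\D u\|_{2m}^{2m}\le(4m)^{m(m-1)}\|u\|_\infty^{2m-2}\|\D^mu\|_2^2.
\]
\end{lemma}

\begin{proof}
Assume $u\ne0$. Then $N_0:=\|u\|_\infty$ and $N_s:=\|\D^su\|_{2m/s}$, $1\le s\le m$, are positive. For $1\le s<m$, apply \eqref{eq:basic} with $v=\D^{s-1}u$ and $p=2m/s$. We have
\[
\frac{s-1}{2m}+\frac{p-2}{p}+\frac{s+1}{2m}=1,\qquad \sum_jM_j^p\le2N_s^p,
\]
so H\"older's inequality gives $N_s^p\le4m\,N_{s-1}N_s^{p-2}N_{s+1}$. That is,
\[
\frac{N_s}{N_{s-1}}\le4m\,\frac{N_{s+1}}{N_s}.
\]
Hence $N_1/N_0\le(4m)^sN_{s+1}/N_s$ for $0\le s<m$. The product of these $m$ inequalities is $(N_1/N_0)^m\le(4m)^{m(m-1)/2}N_m/N_0$, and its square is the claim.
\end{proof}

\subsection{The coercivity estimate}

\begin{proposition}[Coercivity of $\E_k$]\label{prop:coercive}
If $k=2$ or $k\ge3$ is odd, then
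\[
\sum_i|a_i|^{k+1}\le C_k\|u\|_\infty^{k-1}\E_k(u).
\]
\end{proposition}

\begin{proof}
For $k=2$, take $v=u$ and $p=3$ in \eqref{eq:basic}. For $k=2m-1$, applying \eqref{eq:sbp} $m-1$ times gives
\begin{equation}\label{eq:energy}
\|\D^mu\|_2^2=(-1)^{m-1}\sum_ja_{j+m-1}\,\D^ku_j\le\E_k(u),
\end{equation}
and Lemma~\ref{lem:GN} finishes the proof.
\end{proof}

Propositions~\ref{prop:compare} and~\ref{prop:coercive} prove Theorem~\ref{thm:A}(i).

\section{Even orders: a Green function counterexample}\label{sec:even}

Fix an even $k\ge4$ and an integer $L\ge2$.

\subsection{The antiperiodic Green function}

Let $X$ be the space of real sequences with $v_{j+L}=-v_j$ for all $j$. By telescoping, $\D$ is invertible on $X$, with
\begin{equation}\label{eq:inverse}
\D^{-1}v_j=-\tfrac12\,(v_j+v_{j+1}+\dots+v_{j+L-1}).
\end{equation}
Let $\delta\in X$ be given by $\delta_{nL}=(-1)^n$ and $\delta_j=0$ for $j\notin L\Z$. Define
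\[
g:=\D^{-k}\delta\in X,\qquad G:=\|g\|_\infty.
\]

\begin{lemma}[Size of $g$ and flatness at its pole]\label{lem:green}
We have $G\ge\pi^{-k}L^{k-1}$, and $|\D g_t|\le kL^{k-3}$ for $0\le t<k$.
\end{lemma}

\begin{proof}
Put $\omega:=e^{\mathrm i\pi/L}$ and $\hat v:=\sum_{j=0}^{L-1}v_j\omega^{-j}$ for $v\in X$. The summand is $L$-periodic, so $\widehat{\D v}=(\omega-1)\hat v$. Thus
\[
1=\hat\delta=|\omega-1|^k|\hat g|\le(\pi/L)^kLG.
\]

Next, \eqref{eq:inverse} shows that $\|\D^{-1}\delta\|_\infty\le1$, and that each further application of $\D^{-1}$ multiplies the supremum norm by at most $L$. Since $k\ge3$, this gives $\|\D^2g\|_\infty\le L^{k-3}$.

Finally, the reflected sequence $j\mapsto g_{k-j}$ lies in $X$. Its $k$th difference at $j$ is $(-1)^k\delta_{-j}$, which equals $\delta_j$ \emph{because $k$ is even}. By uniqueness, $g_{k-j}=g_j$, and so $\D g_{k-1-t}=-\D g_t$. For $0\le t<k$ we obtain
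\[
2|\D g_t|=|\D g_t-\D g_{k-1-t}|\le k\|\D^2g\|_\infty\le kL^{k-3}.\qedhere
\]
\end{proof}

\subsection{Truncation and failure of coercivity}

\begin{proof}[Proof of Theorem~\ref{thm:A}\textup{(ii)}]
Let $J:=\{0,1,\dots,L^{k+2}\}$. Set $u_j:=g_j/G$ for $j\in J$ and $u_j:=0$ otherwise. Then $\|u\|_\infty=1$.

The sequence $|\D g|$ is $L$-periodic, so \eqref{eq:inverse} with $v=\D g$ shows that its sum over any $L$ consecutive indices is at least $2G$. The mean of $|a_i|$ over $0\le i<L^{k+2}$ is therefore at least $1/L$. By Jensen's inequality,
\begin{equation}\label{eq:moment}
\sum_i|a_i|^p\ge L^{k+2-p}\qquad(p\ge1).
\end{equation}
For $p=k+1$ this is the required lower bound.

The $j$th term of $\E_k(u)$ depends only on $u_j,\dots,u_{j+k}$. At most $2k$ of the windows $\{j,\dots,j+k\}$ meet both $J$ and its complement, and each contributes at most $2\cdot2^k$. For a window inside $J$ we have $\D^ku_j=\delta_j/G$, so only $j\in L\Z$ contributes. There are at most $L^{k+1}$ such windows. By Lemma~\ref{lem:green} and antiperiodicity, each contributes at most
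\[
kL^{k-3}G^{-2}\le k\pi^{2k}L^{-k-1}.
\]
Hence $\E_k(u)\le k(\pi^{2k}+2^{k+2})$, and Proposition~\ref{prop:compare} gives $0<Q_k(u)\le\pi^{2k}+2^{k+2}$.
\end{proof}

This completes the proof of Theorem~\ref{thm:A}.

\subsection{The optimal exponent}

\begin{corollary}[Sharp estimate at even orders]\label{cor:sharp}
Let $k\ge4$ be even and let $2\le p<\infty$. An estimate
\[
\sum_i|a_i|^p\le C_{k,p}\|u\|_\infty^{p-2}Q_k(u)
\]
holds for all finitely supported $u$ if and only if $p\ge k+2$.
\end{corollary}

\begin{proof}
Necessity follows from \eqref{eq:moment} as $L\to\infty$. For sufficiency, write $k=2m-2$ and apply \eqref{eq:sbp} $m-2$ times:
\[
\|\D^mu\|_2^2=(-1)^m\sum_j(a_{j+m-1}-a_{j+m-2})\,\D^ku_j\le2\E_k(u).
\]
Lemma~\ref{lem:GN} and Proposition~\ref{prop:compare} give the case $p=2m=k+2$. Larger $p$ follow from $|a_i|\le2\|u\|_\infty$.
\end{proof}

Li and Wu announce in \cite{LiWu} that a companion preprint proves two weaker coercive estimates at every order. We have not seen that preprint, and it may overlap with this corollary.

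\section{Nonuniform meshes}\label{sec:mesh}

Let the cells $I_j=[x_{j-1/2},x_{j+1/2})$ have widths $h_j$ and cover $\mathbb R$. Choose $V$ on the interfaces with $V(x_{j+1/2})-V(x_{j-1/2})=h_ju_j$, and let $V_j^{(\ell)}$ be its divided difference on $x_{j-1/2},\dots,x_{j+\ell+1/2}$. Thus
\begin{equation}\label{eq:dd}
V_j^{(1)}=\frac{a_j}{h_j+h_{j+1}},\qquad
V_j^{(\ell+1)}=\frac{V_{j+1}^{(\ell)}-V_j^{(\ell)}}{h_j+\dots+h_{j+\ell+1}}.
\end{equation}
The ENO rule is \eqref{eq:eno} with $V^{(\ell)}$ in place of $\D^\ell u$. The polynomial $q_j$ is the derivative of the interpolant of $V$ at $x_{j-1/2},\dots,x_{j+k-1/2}$, and $Q_{k,h}(u):=\sum_ia_i(p_{i+1}-p_i)(x_{i+1/2})$. Constants implied by $\lesssim$ and $\asymp$ depend only on $k$ and $\Lambda$.

\subsection{The comparison on a general mesh}

\begin{lemma}[Nonuniform comparison]\label{lem:mesh}
If $\Lambda^{-1}\le h_{j+1}/h_j\le\Lambda$ for all $j$, then
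\[
Q_{k,h}(u)\asymp\sum_jA_j\,h_j^k|V_j^{(k)}|,
\qquad\text{and}\qquad h_j^k|V_j^{(k)}|\lesssim A_j.
\]
\end{lemma}

\begin{proof}
Comparing roots and leading coefficients as in \eqref{eq:shift}, we find
\begin{equation}\label{eq:mesh-shift}
q_{j+1}-q_j=(h_j+\dots+h_{j+k})\,V_j^{(k)}\,\frac{d}{dx}\prod_{s=0}^{k-1}(x-x_{j+s+1/2}).
\end{equation}
At $x_{j+d+1/2}$, $0\le d<k$, the coefficient of $V_j^{(k)}$ has sign $(-1)^{k-1-d}$ and size $\asymp h_j^k$. Define the path using $V^{(\ell)}$. The denominators in \eqref{eq:dd} are positive, so the proofs of Lemma~\ref{lem:path}(i), (ii) and of \eqref{eq:Q} carry over. They give
\[
Q_{k,h}(u)\asymp\sum_j|a_{\iota(j)}|\,h_j^k|V_j^{(k)}|,
\qquad
|V_{j_\ell}^{(\ell)}|\lesssim h_j^{-\ell}|a_{\iota(j)}|\quad(1\le\ell\le k).
\]
It remains to show $A_j\lesssim|a_{\iota(j)}|$. Let $P$ interpolate $V$ at $x_{j-1/2},\dots,x_{j+k+1/2}$. By Newton's formula along the path, $P$ is an affine function plus $\sum_{\ell=1}^kV_{j_\ell}^{(\ell)}\psi_\ell$, where $\psi_\ell$ is monic of degree $\ell+1$ with roots among these nodes. Hence $|P''|\lesssim|a_{\iota(j)}|/h_j$ on $I_j\cup\dots\cup I_{j+k}$. The numbers $u_j,\dots,u_{j+k}$ are averages of $P'$ on these cells, so their differences are $\lesssim|a_{\iota(j)}|$.
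\end{proof}

\subsection{Quasi-uniform meshes}

Li and Wu blend the polynomials $q_j$ with a smooth partition of unity. It suffices to sample them on a finer uniform grid.

\begin{proof}[Proof of Theorem~\ref{thm:B}\textup{(i)}]
The unit grid is $\Lambda$-quasi-uniform, so Theorem~\ref{thm:A}(ii) covers even $k\ge4$. Let $k=2$ or let $k$ be odd. Dilating the mesh changes neither the stencils nor $Q_{k,h}$, so we may assume $k\le h_j\le k\Lambda$. Define a finitely supported sequence by
\[
v_n:=q_j(n)\qquad(n\in I_j\cap\Z).
\]

For every constant $c$, Lagrange's formula for the primitive of $q_j-c$ gives $|q_j-c|\lesssim\max_{j\le t<j+k}|u_t-c|$ on $I_j$. Thus $\|v\|_\infty\lesssim\|u\|_\infty$, and $|v_n-u_j|\lesssim A_j$ for $n\in I_j\cup I_{j+1}$. If $n\in I_j$, the window $\{n,\dots,n+k\}$ lies in $I_j\cup I_{j+1}$. Since $\D^k$ annihilates $q_j$, \eqref{eq:mesh-shift} gives
\[
|\D^kv_n|\le2^k\sup_{I_{j+1}}|q_{j+1}-q_j|\lesssim|V_j^{(k)}|.
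\]
Each cell contains at most $k\Lambda+1$ integers, so $\E_k(v)\lesssim Q_{k,h}(u)$ by Lemma~\ref{lem:mesh}.

On the other hand, $q_j$ interpolates $v$ at $k$ consecutive integers of $I_j$. By Lagrange's formula, its oscillation on $I_j\cup I_{j+1}$ is $\lesssim\max_{n\in I_j}|\D v_n|$. This oscillation bounds $|a_j|$, because $u_j$ and $u_{j+1}$ are averages of $q_j$ there. Proposition~\ref{prop:coercive}, applied to $v$, now gives
\[
\sum_j|a_j|^{k+1}\lesssim\sum_n|\D v_n|^{k+1}\lesssim\|v\|_\infty^{k-1}\E_k(v)\lesssim\|u\|_\infty^{k-1}Q_{k,h}(u).\qedhere
\]
\end{proof}

\subsection{A slowly graded mesh}

Following \cite{LiWu}, we use tent functions whose corners lie among relatively small cells. The mesh can be given by one formula.

\begin{proof}[Proof of Theorem~\ref{thm:B}\textup{(ii)}]
Put $\rho:=\Lambda^{1/(2R)}$ and $h_i:=\rho^{\operatorname{dist}(i,\{0,1,4,9,\dots\})}$. Adjacent widths differ by a factor of at most $\rho$, which gives the mesh condition. Let $y_n$ be the left endpoint of $I_{n^2}$. For $n\ge1$, let $u^{(n)}$ be the cell averages of the tent function that equals $1$ at $y_n$, vanishes outside $(y_{n-1},y_{n+1})$, and is affine on $[y_{n-1},y_n]$ and $[y_n,y_{n+1}]$. Since $h_i\ge1$, its slopes have modulus at most $1/n$.

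We have $V_j^{(k)}=0$ unless a corner of the tent is interior to $I_j\cup\dots\cup I_{j+k}$. This happens for at most $3k$ indices $j$. For these, all the widths involved are at most $\rho^k\le\Lambda^k$, so $A_j\lesssim1/n$. Lemma~\ref{lem:mesh} gives $Q_{k,h}(u^{(n)})\lesssim n^{-2}$.

The cells between $y_n$ and $y_{n+1}$ have widths $1,\rho,\dots,\rho^n,\rho^n,\dots,\rho$. The averages on the two largest therefore differ by $\rho^n/(y_{n+1}-y_n)\ge(1-\rho^{-1})/2$.
\end{proof}

\section{Conclusion}

The path of larger parents shows that ENO dissipation is, up to constants, a lattice version of $\int|u'|\,|u^{(k)}|$. For odd $k$ this quantity dominates a square. For even $k$, the Green function of $\D^k$ is symmetric about its pole, so for $k\ge4$ the first factor is small wherever the second is nonzero. This costs exactly one unit in the exponent of the ENO--TV estimate.

\end{document}
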